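\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Uniqueness and periodic wakes of predator--prey waves]{Uniqueness and periodic wakes of invasion waves for predator--prey reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invasion waves of the predator--prey system
\[
u_t=d_1u_{xx}+F(u,v),\qquad v_t=d_2v_{xx}+vg(u,v)
\]
are studied for arbitrary $d_1,d_2>0$. If the prey is self-limited, or if $c^2\geq4d_1\sup F_u$, then there is at most one wave of speed $c$ up to translation. When the coexistence state is unique and has positive Jacobian determinant, the wave converges behind the front to this state or to a periodic wave train. In particular, the Lotka--Volterra waves are unique at every speed. For the Rosenzweig--MacArthur model with saturation constant $b$, the results apply if $b\leq1$ or $c\geq2\sqrt{d_1}$. There the limiting wave train is the one of largest amplitude, and an explicit inequality guarantees a periodic wake. For every $b>1$, on the other hand, there are parameters with two different waves of the same speed.
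\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the predator--prey system
\begin{align}
u_t=d_1u_{xx}+F(u,v),\qquad v_t=d_2v_{xx}+vg(u,v)\qquad\hbox{in }(0,\infty)\times\R,\label{pde}
\end{align}
where $d_1,d_2>0$. The main example is the Rosenzweig--MacArthur model
\begin{align}
F=u(1-u)-\varphi(u)v,\qquad g=m\big(\varphi(u)-\varphi(a)\big),\qquad\varphi(u)=\frac{u}{1+bu},\label{RM}
\end{align}
with $m>0$, $b\geq0$ and $0<a<1$. For $b=0$ it is the Lotka--Volterra model. Its nonnegative constant solutions are
\[
(0,0),\qquad(1,0),\qquad E^*=(a,v^*),\quad v^*=(1-a)(1+ab).
\]

Here $u$ and $v$ are the densities of the prey and the predator, and $b$ measures how quickly consumption saturates. The invasion of a resident prey population is described by solutions depending only on $x+ct$, with $c>0$. Their profiles satisfy
\begin{align}
d_1u''-cu'+F(u,v)=0,\qquad d_2v''-cv'+vg(u,v)=0\qquad\hbox{in }\R.\label{tw}
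\end{align}
Let $\cO=(0,1)\times(0,\infty)$. A \emph{semi-wavefront} is a bounded solution of \eqref{tw} with values in $\cO$ such that
\[
(u,v)(-\infty)=(1,0),\qquad\liminf_{+\infty}\min\{u,v\}>0.
\]
A \emph{wave train} is a nonconstant periodic solution of \eqref{tw} with values in $\cO$. A semi-wavefront \emph{converges to a wave train} if the $\omega$-limit set of $(u,u',v,v')$ is the closed orbit of that wave train.

Existence is well understood. Dunbar \cite{D83,D84} constructed waves of the Lotka--Volterra model by shooting, and Huang, Lu and Ruan \cite{HLR} obtained fronts and small wave trains for \eqref{RM}. Existence theorems with an explicit minimal speed were later proved for large classes of systems, see \cite{ADP,FT,H16,ZWW}. In these works the convergence to $E^*$ is a separate step, which needs a Lyapunov function or a similar restriction on the parameters.

Much less is known about two further questions. Is the wave of a given speed unique? What does it leave behind when there is no Lyapunov function? The usual tools for such questions rest on the comparison principle, which fails for \eqref{pde}. For \eqref{RM} with immobile prey, the profile equation has order three, and Dunbar \cite{D86} found waves that converge to a wave train. Huang \cite{H06} proved uniqueness for a bioreactor model, in which the resource does not reproduce. Singular limits of \eqref{RM} are studied in \cite{CGM}. The closest result is that of Ducrot, Liu and Magal \cite{DLM}. Using invariant manifolds, they proved for \eqref{RM} the existence and uniqueness of a wave ending at $E^*$ or at a wave train, in the asymptotic regime of large speeds. As far as we know, both questions have been open outside such limits when both species diffuse, and the first has been open even for the Lotka--Volterra model.

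We use the following hypotheses.
\begin{enumerate}
\item[(H1)] $F$ and $g$ are $C^2$ in a neighborhood of $(0,1]\times[0,\infty)$, with $F(1,0)=0$, $F_u(1,0)<0$ and $g_0:=g(1,0)>0$. In $(0,1]\times(0,\infty)$ one has $F_v<0$, $g_u>0$ and $g_v\leq0$. The zeros of $(F,g)$ in $\cO$ are isolated.
\item[(H2)] At least one of the following holds in $\cO$:
\begin{enumerate}
\item[(a)] $F(u,v)/\psi(u)$ is nonincreasing in $u$, for some positive concave function $\psi\in C^2((0,1])$;
\item[(b)] $4d_1F_u\leq c^2$.
\end{enumerate}
\item[(H3)] $(F,g)$ has exactly one zero $E^*=(u^*,v^*)$ in $\cO$, and $F_ug_v-F_vg_u>0$ there.
\end{enumerate}
Set $c^*=2\sqrt{d_2g_0}$. The first result answers both questions under these hypotheses.

\begin{theorem}\label{T1}
Let $c>0$ and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] Up to translation there is at most one semi-wavefront of speed $c$. There is none if $c<c^*$.
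\item[(ii)] The curve traced by a semi-wavefront in the $(u,v)$-plane does not intersect itself. The successive local maxima of $v$ strictly decrease, and the successive local minima strictly increase.
\item[(iii)] If {\rm(H3)} also holds, a semi-wavefront converges at $+\infty$ to $E^*$ or to a wave train.
\end{enumerate}
\end{theorem}

Besides \eqref{RM}, the theorem covers the Holling--Tanner model, which has the same $F$ and $g=m(1-v/u)$, when $b\leq1$ or $c\geq2\sqrt{d_1}$. It also covers, at every speed, the epidemic model $F=k(1-u)-uv$, $g=m(u-a)$ with $k>0$.

The second result identifies the limit for the Rosenzweig--MacArthur model. Put
\[
\kappa=\frac{\varphi(a)(b-1-2ab)}{d_1+d_2},\qquad\beta=m\varphi(a)\varphi'(a)v^*.
\]

\begin{theorem}\label{T2}
Consider \eqref{RM} with $c\geq c^*$, and suppose that $b\leq1$ or $c\geq2\sqrt{d_1}$.
\begin{enumerate}
\item[(i)] Up to translation, \eqref{tw} has exactly one bounded positive solution with $(u,v)(-\infty)=(1,0)$. It is a semi-wavefront.
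\item[(ii)] It converges to $E^*$ if and only if there is no wave train of speed $c$. Otherwise it converges to a wave train whose range of $v$ strictly contains that of every other wave train of speed $c$.
\item[(iii)] The limit is $E^*$ if $ab\geq b-1$. It is a wave train if
\begin{align}
\kappa>0\quad\hbox{and}\quad\kappa c^2+d_2^2\kappa^2>\beta.\label{hopf}
\end{align}
\end{enumerate}
\end{theorem}

The existence in (i) and the first assertion of (iii) belong to the known theory quoted above, and we include short proofs. If $d_2g_0\geq d_1$, the theorem applies to every $b\geq0$ and every $c\geq c^*$. For instance, let $d_1=d_2=1$, $b=9$, $a=1/9$ and $m=45$. Then $(c^*)^2=8$, $\kappa=1/6$ and $\beta=10/9$. So every wave, including the slowest, is unique and has a periodic wake.

The third result shows that (H2) cannot be dropped.

\begin{theorem}\label{T3}
Consider \eqref{RM} with $d_1,d_2>0$, $b>1$ and $\frac{b-1}{2b}<a\leq\frac{2(b-1)}{3b}$. There is $c_0>0$ such that, for each $c\in(0,c_0)$ and all sufficiently small $m>0$, there exist
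\begin{enumerate}
\item[(i)] a semi-wavefront of speed $c$ that converges to $E^*$;
\item[(ii)] a semi-wavefront of speed $c$ that does not converge to $E^*$.
\end{enumerate}
\end{theorem}

Thus the waves of \eqref{RM} are unique for all $d_1,d_2,a,m,c$ if and only if $b\leq1$. We do not determine the exact region of nonuniqueness inside $\{b>1,\ c<2\sqrt{d_1}\}$, and we do not study stability.

Our starting point is an idea used by Li, Latos and Chen \cite{LLC} for a nonlocal bistable equation, following \cite{FZ,GT}. They add a linear term to the profile equation so that a nonmonotone reaction becomes monotone. This is possible once the speed is large enough for the shifted operator to split into two real first order factors. They also use a logarithmic variable to control slopes, and an energy identity to find the limit behind the front.

We apply this splitting to the prey, which explains (H2)(b), and the logarithmic variable to the predator. The result is not an order preserving operator, but a monotone loop of four equations with negative feedback. Such loops preserve a cone defined by sign changes and obey Poincar\'e--Bendixson theorems \cite{E,MS,Sa,Sm,WM}. Lemmas \ref{cone} and \ref{planar}, and the growth estimate in Lemma \ref{equil}, are versions of known facts from that theory, which we prove in the form needed. Sign changes have also been used for scalar delayed waves \cite{DN,HT} and for predator--prey steady states on an interval \cite{LP}. The main new step is Proposition \ref{key}. There the energy identity is used to show that two solutions which persist for all positive times never differ by a nonzero vector of the cone. Two different semi-wavefronts would violate this near $-\infty$.

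Section 2 develops the order structure and proves Theorem \ref{T1}. Section 3 sets up a shooting argument, in the spirit of \cite{D84,H16}, and proves Theorem \ref{T2}. Section 4 refines that argument to prove Theorem \ref{T3}.

\section{Semi-wavefronts connecting $(1,0)$ to $E^*$ or to a wave train}

From now on $t$ denotes the wave variable, and limits are taken along subsequences when necessary. Two standard facts are used freely. If $|w|+|dw''-cw'|\leq M$ on an interval of length one, then $|w'|\leq CM$ there. If $w>0$ solves $dw''-cw'+k(t)w=0$ on $\R$ with $k$ bounded, then $w'/w$ is bounded, since otherwise its Riccati equation would blow up forward or backward.

In this section (H1) and (H2) are assumed. In case (a) let $\mu=0$. In case (b) let $\psi\equiv1$ and $\mu=c/(2d_1)$. Define
\[
x_1=\int_1^u\frac{ds}{\psi(s)},\qquad x_2=x_1'-\mu x_1,\qquad x_3=\ln v,\qquad x_4=\frac{v'}v.
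\]
For solutions with values in $\cO$, \eqref{tw} becomes the system $X'=f(X)$ given by
\begin{equation}\label{sys}
\begin{aligned}
x_1'&=\mu x_1+x_2,&\quad x_2'&=\mu^2x_1+\Big(\frac c{d_1}-\mu\Big)x_2-\psi'(u)x_2^2-\frac{F(u,v)}{d_1\psi(u)},\\
x_3'&=x_4,& x_4'&=\frac c{d_2}x_4-x_4^2-\frac{g(u,v)}{d_2}.
\end{aligned}
\end{equation}
Its phase space is the convex set $\Omega=I\times\R^3$, where the interval $I$ corresponds to $0<u<1$. By (H1) and (H2), the Jacobian of $f$ has the form
\begin{align}
\begin{pmatrix}a_{11}&1&0&0\\a_{21}&a_{22}&a_{23}&0\\0&0&a_{33}&1\\-a_{41}&0&a_{43}&a_{44}\end{pmatrix},
\qquad a_{21},a_{43}\geq0,\quad a_{23},a_{41}>0.\label{adm}
\end{align}
We call a matrix of this form \emph{admissible}. The difference $y=X_1-X_2$ of two solutions solves $y'=A(t)y$ with the admissible matrix $A=\int_0^1Df(X_2+sy)\,ds$. In particular $y_1'=\mu y_1+y_2$ and $y_3'=y_4$.

Let $\cS$ be the open set of $y\in\R^4$ such that, for some triple $i<j<k$, the numbers $y_i,-y_j,y_k$ are all positive or all negative. Its closure $\overline\cS$ is described by the corresponding weak inequalities. Put
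\[
\cD=\R^4\setminus\cS,\qquad\cD^\circ=\R^4\setminus\overline\cS.
\]
The closed cone $\cD$ consists of the vectors with at most one sign change once zeros are deleted. We note three properties.
\begin{enumerate}
\item[(S1)] A vector with two zero entries lies neither in $\cS$ nor in $\cD^\circ$.
\item[(S2)] Let $y_3=0$. If $y\in\cS$, then $y_1y_4>0$. If $y\in\cD^\circ$, then $y_1y_4<0$.
\item[(S3)] Let $J=\operatorname{diag}(1,-1,1,-1)$. Then $J\overline\cS=\cD$, and $-JAJ$ is admissible whenever $A$ is.
\end{enumerate}
For the identity in (S3), observe that on vectors without zero entries $J$ turns $n$ sign changes into $3-n$, and take closures.

\begin{lemma}\label{cone}
Let $y$ be a nonzero solution of $y'=A(t)y$, with $A$ continuous and admissible. If $y(t_0)\in\cD$, then $y(t)\in\cD^\circ$ for $t>t_0$. If $y(t_0)\in\overline\cS$, then $y(t)\in\cS$ for $t<t_0$.
\end{lemma}

\begin{proof}
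The second assertion is the contrapositive of the first. Let $y(t_0)\in\cD$. After changing the sign of $y$ if necessary, there is an index $l$ such that $y_i(t_0)\geq0$ for $i<l$, $y_i(t_0)\leq0$ for $i>l$, and $y(t_0)$ is not a multiple of the basis vector $e_l$. Let $z$ be the solution with $z(t_0)=e_l$, and set $p_{ij}=y_iz_j-y_jz_i$ for $i<j$. At $t_0$ these six numbers are nonnegative and not all zero. With $Lp_{ij}=p_{ij}'-(a_{ii}+a_{jj})p_{ij}$, we have
\begin{equation}\label{comp}
\begin{aligned}
Lp_{12}&=a_{23}p_{13},&\quad Lp_{13}&=p_{14}+p_{23},\\
Lp_{14}&=p_{24}+a_{43}p_{13},& Lp_{23}&=p_{24}+a_{21}p_{13},\\
Lp_{34}&=a_{41}p_{13},& Lp_{24}&=a_{41}p_{12}+a_{23}p_{34}+a_{21}p_{14}+a_{43}p_{23}.
\end{aligned}
\end{equation}
This system is cooperative. It is irreducible because of the cycles $13\to12\to24\to14\to13$ and $13\to34\to24\to23\to13$. Hence all $p_{ij}(t)$ are positive for $t>t_0$.

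Suppose that $y_i,-y_j,y_k$ have the same weak sign at such a time. The identity $y_ip_{jk}-y_jp_{ik}+y_kp_{ij}=0$ then gives $y_i=y_j=y_k=0$, which contradicts $p_{ij}>0$.
\end{proof}

\begin{lemma}\label{equil}
Let $X^*$ be an equilibrium of \eqref{sys}, and let $\nu_1,\dots,\nu_4$ be the eigenvalues of $A=Df(X^*)$ in order of nonincreasing real part.
\begin{enumerate}
\item[(i)] One has $\re\nu_2>0$. For small $r>0$, two solutions which stay in the closed ball $B_r(X^*)$ for $t\geq0$, and whose difference at $t=0$ lies in $\cD$, coincide.
\item[(ii)] If $\re\nu_3\leq0$, the unstable subspace of $A$ meets $\overline\cS$ only at $0$. If $\re\nu_3<0$, there is $T>0$ such that $|e^{-TA}y|\geq3|y|$ for all $y\in\overline\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenvalues are the roots of
\begin{align}
P=P_1P_2-vg_uF_v,\qquad P_1=d_1\nu^2-c\nu+F_u,\quad P_2=d_2\nu^2-c\nu+vg_v,\label{char}
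\end{align}
and their sum is $c/d_1+c/d_2$. Suppose $\re\nu_2\leq0$. Then $\nu_1$ is real and simple, $\nu_1>c/d_1$, and $P<0$ on $(0,\nu_1)$. Hence $P_1P_2<0$ on this interval. Since $P_2<0$ for small $\nu>0$, it follows that $P_1>0$ on $(0,\nu_1)$. But $P_1(c/(2d_1))=F_u-c^2/(4d_1)\leq0$ by (H2); in case (a) we use that $F_u\leq0$ wherever $F=0$. Thus $\re\nu_2>0$.

Let $y\in\cD\setminus\{0\}$, and define $p_{ij}$ as above for the solution $e^{tA}y$. The eigenvalues of \eqref{comp} are $\nu_i+\nu_j$, $i<j$. By the Perron--Frobenius theorem, $p$ grows with exponent exactly $\re(\nu_1+\nu_2)$. Since $z$ grows with exponent at most $\re\nu_1$,
\begin{align}
\liminf_{t\to\infty}t^{-1}\ln|e^{tA}y|\geq\re\nu_2.\label{growth}
\end{align}
So $\cD$ meets the center-stable subspace only at $0$. By compactness, the unstable component of a unit vector of $\cD$ is bounded away from zero. Hence there is $T>0$ with $|e^{TA}y|\geq3|y|$ on $\cD$.

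The difference $y(t)$ of the two solutions stays in $\cD$. For small $r$, its transition matrices over time $T$ are within distance one of $e^{TA}$. Therefore $|y(t+T)|\geq2|y(t)|$ for $t\geq0$, and boundedness forces $y=0$.

(ii) Estimate \eqref{growth} holds for every constant admissible matrix. Apply it, and the argument following it, to $-JAJ$, and use (S3).
\end{proof}

We call a solution $X:\R\to\Omega$ \emph{permanent} if $X([0,\infty))$ has compact closure in $\Omega$. Let $\pi x=(x_3,x_4)$.

\begin{lemma}\label{planar}
Let $X$ be permanent, and suppose that any two distinct points of its orbit differ by a vector in $\cS\cup\cD^\circ$. If $\omega(X)$ contains no equilibrium, then it is a periodic orbit.
\end{lemma}

\begin{proof}
We claim that $|X(t)-X(s)|\leq C|\pi X(t)-\pi X(s)|$ for $s,t\geq0$. Otherwise there are $s_n,t_n\geq0$ such that
\[
y^n(\tau)=\frac{X(t_n+\tau)-X(s_n+\tau)}{|X(t_n)-X(s_n)|},\qquad|\tau|\leq1,
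\]
converges to a nonzero solution $y$ of an admissible system with $\pi y(0)=0$. By (S1) and Lemma \ref{cone}, $y(-1)\in\cS$ and $y(1)\in\cD^\circ$. The same holds for $y^n$ when $n$ is large. Since $\cS$ and $\cD^\circ$ are open and disjoint, $y^n$ leaves their union at some time, contrary to the assumption.

Thus $\pi$ is bi-Lipschitz on the closure $K$ of $X([0,\infty))$. The field $\pi\circ f\circ(\pi|_K)^{-1}$ extends to a Lipschitz vector field on $\R^2$. The curve $\pi X$ is a bounded forward orbit of this field. Its limit set $\pi\omega(X)$ contains no rest point, because $\pi$ is injective on the invariant set $\omega(X)$. The Poincar\'e--Bendixson theorem completes the proof.
\end{proof}

\begin{lemma}\label{periodic}
\begin{enumerate}
\item[(i)] Every compact minimal set of \eqref{sys} is an equilibrium or a periodic orbit.
\item[(ii)] Two distinct points, each of which is an equilibrium or lies on a periodic orbit, differ by a vector in $\cS$.
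\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_1\neq Y_2$ be entire solutions such that $(Y_1,Y_2)(t_n)\to(Y_1,Y_2)(0)$ for some $t_n\to\infty$, and let $y=Y_1-Y_2$. Then
\begin{align}
y(0)\in\cS\cup\cD^\circ.\label{rec}
\end{align}
Indeed, otherwise Lemma \ref{cone} gives $y(-1)\in\cS$ and $y(t_n-1)\in\cD$ for large $n$, although $y(t_n-1)\to y(-1)$.

This applies to two distinct points of one orbit in a compact minimal set, so Lemma \ref{planar} gives (i). It also applies to the points in (ii), because linear flows on a torus are recurrent. It remains to exclude $\cD^\circ$.

Consider first one nonconstant periodic solution $Y$, of period $T$. Its component $v$ is nonconstant by \eqref{rec} and (S1). The set of pairs of distinct points of a circle is connected. So the differences lie all in $\cS$ or all in $\cD^\circ$; suppose the latter. Multiply the predator equation by $v'$, integrate, and change variables:
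\begin{align}
0<c\int_0^T(v')^2dt=\int_0^Tvg(u,v)v'\,dt
=\int_0^\infty\ell\sum_{\substack{0\leq t<T\\ v(t)=\ell}}\operatorname{sgn}\big(v'(t)\big)\,g\big(u(t),\ell\big)\,d\ell.\label{energy}
\end{align}
Almost every $\ell$ is a regular value, and it is crossed upward and downward equally often. If $t$ is an upward and $s$ a downward crossing, then $y=Y(t)-Y(s)$ has $y_3=0<y_4$. By (S2), $u(t)<u(s)$. Since $g_u>0$, the sum in \eqref{energy} is nonpositive, a contradiction.

Now consider two different orbits $Y_1,Y_2$, each periodic or constant, labeled so that $\max v_1\geq\max v_2$. By connectedness it is enough to rule out that all differences $Y_1(t)-Y_2(s)$ lie in $\cD^\circ$. Suppose they do, and let $Q$ be a point of $Y_2$ where $v_2$ is maximal.

If $\min v_1\leq\max v_2$, there are points $Q_\pm$ of $Y_1$ with $x_3(Q_\pm)=x_3(Q)$ and $\pm x_4(Q_\pm)\geq0=x_4(Q)$. By (S2), these inequalities are strict and $x_1(Q_+)<x_1(Q)<x_1(Q_-)$. Then (S2) gives $Q_+-Q_-\notin\cS$, contrary to the case of one orbit.

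If $\min v_1>\max v_2$, start both solutions at maxima of $v$. Then $y=Y_1-Y_2$ satisfies $y_3>0$ on $\R$ and $y_4(0)=0$. Since $y(0)\notin\overline\cS$, the triples $(1,3,4)$ and $(2,3,4)$ give $y_1(0),y_2(0)>0$. As long as $y_1$ and $y_2$ are positive, $y_1'=\mu y_1+y_2>0$. The triple $(1,2,3)$ prevents $y_2$ from vanishing while $y_1>0$. Hence $y_1$ is strictly increasing on $[0,\infty)$, which contradicts recurrence.
\end{proof}

We now pass from periodic to arbitrary permanent solutions.

\begin{proposition}\label{key}
If $X_1,X_2$ are permanent and $X_1(t_1)\neq X_2(t_2)$, then
\[
X_1(t_1)-X_2(t_2)\in\cS.
\]
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{cone} we may assume, after translations, that $X_1(0)-X_2(0)\in\cD^\circ$. Since $\cD^\circ$ is open, there is $\delta>0$ such that
\begin{align}
X_1(t+s)-X_2(t)\in\cD\qquad\hbox{for }t\geq0,\ 0\leq s\leq\delta.\label{shift}
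\end{align}
Let $\Lambda$ be the $\omega$-limit set of $(X_1,X_2)$ for the product flow. Since $\cD$ is closed, every pair of solutions $(Y_1,Y_2)$ in $\Lambda$ also satisfies \eqref{shift}.

Choose such a pair in a minimal subset of $\Lambda$. The two projections of a minimal set are minimal, so $Y_1$ and $Y_2$ are periodic or constant. Lemma \ref{periodic}(ii) and \eqref{shift} force $Y_1(s)=Y_2(0)$ for all $s\in[0,\delta]$. Thus $Y_1=Y_2=X^*$ is an equilibrium.

Take $r$ as in Lemma \ref{equil}(i), so small that $B_r(X^*)$ contains no other equilibrium. The function $\rho(t)=\max_i|X_i(t)-X^*|$ has lower limit $0$ at $+\infty$. By Lemma \ref{equil}(i), it exceeds $r$ at arbitrarily large times. Hence there are $s_n<\tau_n$ with
\[
s_n\to\infty,\qquad\rho(s_n)=r,\qquad\rho\leq r\ \hbox{ on }[s_n,\tau_n],\qquad\rho(\tau_n)\to0.
\]
Because $X^*$ is an equilibrium, $\tau_n-s_n\to\infty$. The translates by $s_n$ therefore converge to a pair $(Y_1,Y_2)$ in $\Lambda$ which stays in $B_r(X^*)$ for $t\geq0$, with $\max_i|Y_i(0)-X^*|=r$. Lemma \ref{equil}(i) and \eqref{shift} give $Y_1(s)=Y_2(0)$ for all $s\in[0,\delta]$. This yields an equilibrium at distance $r$ from $X^*$, a contradiction.
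\end{proof}

For $c\geq c^*$ let $0<\lambda_1\leq\lambda_2$ be the roots of $d_2\lambda^2-c\lambda+g_0=0$. The next lemma describes the leading edge by means of the one-sided integral representation used in \cite{FZ,GT,LLC}.

\begin{lemma}\label{edge}
Let $(u,v)$ be a semi-wavefront. Then the corresponding solution $X$ is permanent and $c\geq c^*$. As $t\to-\infty$,
\[
u'\to0,\qquad v'/v\to\lambda_1,\qquad v(t)\sim C|t|^je^{\lambda_1t}
\]
for some $C>0$, where $j=0$ if $c>c^*$ and $j=1$ if $c=c^*$.
\end{lemma}

\begin{proof}
The functions $F$ and $g$ are bounded along the solution, and so are $u'$ and $q=v'/v$. A limit of translates towards $+\infty$ cannot touch $u=1$, since at such a maximum we would have $d_1u''=-F(1,v)>0$. Hence $X$ is permanent.

At $-\infty$, the vector $(u,u',v,v')$ tends to $(1,0,0,0)$. This equilibrium of \eqref{tw} is hyperbolic, so $0<g_0-g(u,v)\leq Ce^{\varepsilon t}$ for some $\varepsilon>0$. Every limit of translates of $q$ towards $-\infty$ is a bounded entire solution of
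\[
d_2q'=-(d_2q^2-cq+g_0).
\]
Such solutions exist only if $c\geq c^*$, and they take values in $[\lambda_1,\lambda_2]$. Thus $\liminf_{-\infty}q\geq\lambda_1$. The bounded positive function $R=v(g_0-g)/d_2$ is therefore $O(e^{(\lambda_1+\varepsilon/2)t})$ at $-\infty$.

Since $(\partial_t-\lambda_2)(\partial_t-\lambda_1)v=R$ and $v,v'$ are bounded,
\[
v'-\lambda_1v=-\int_t^\infty e^{\lambda_2(t-s)}R(s)\,ds,\qquad
v=\int_t^\infty\frac{e^{\lambda_1(t-s)}-e^{\lambda_2(t-s)}}{\lambda_2-\lambda_1}R(s)\,ds.
\]
For $c=c^*$ the last kernel is $(s-t)e^{\lambda_1(t-s)}$. Let $C_0=\int_\R e^{-\lambda_1s}R(s)\,ds\in(0,\infty)$. If $c>c^*$, dominated convergence gives $e^{-\lambda_1t}v\to C_0/(\lambda_2-\lambda_1)$ and $e^{-\lambda_1t}(v'-\lambda_1v)\to0$. If $c=c^*$, it gives $e^{-\lambda_1t}v/|t|\to C_0$ and $e^{-\lambda_1t}(v'-\lambda_1v)\to-C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
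(i) Nonexistence for $c<c^*$ is part of Lemma \ref{edge}. Suppose that two semi-wavefronts $X_1,X_2$ are not translates of each other, so that their orbits are disjoint. By Lemma \ref{edge} we can translate them so that $v_1/v_2\to1$ at $-\infty$. Then $y=X_1-X_2$ tends to $0$ at $-\infty$. By Proposition \ref{key}, $y(t)\in\cS$ for every $t$.

Near $-\infty$ the function $\ln v_i$ is increasing, with inverse $\tau_i$. The vector $X_1(\tau_1(z))-X_2(\tau_2(z))$ lies in $\cS$ and has third entry zero. By (S1) its fourth entry is not zero, that is, $\tau_1'(z)\neq\tau_2'(z)$. So $\tau_1-\tau_2$ vanishes at most once, and $y_3$ has no zero on some half-line $(-\infty,t_0]$. Exchanging the two waves if necessary, we assume $y_3>0$ there.

At a zero of $y_1$ in this half-line, $y\in\cS$ forces $y_1'=y_2<0$. Hence $y_1$ has at most one such zero, and none after decreasing $t_0$. Since $y_3>0=y_3(-\infty)$, there are $t_n\to-\infty$ with $y_4(t_n)>0$. A vector of $\cS$ with $y_3,y_4>0$ has $y_1>0>y_2$. Consequently
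\begin{align}
y_1>0,\ y_3>0\quad\hbox{on }(-\infty,t_0],\qquad y_2(t_n)<0.\label{signs}
\end{align}

In case (a), $y_2=y_1'$ is positive along a sequence tending to $-\infty$, because $y_1>0=y_1(-\infty)$. By \eqref{adm}, $y_2'>a_{22}y_2$ on $(-\infty,t_0]$. So $y_2>0$ there, which contradicts \eqref{signs}.

In case (b), $a_{22}=\mu$, and $a_{21}>\mu^2$ near $-\infty$ because $F_u(1,0)<0$. Therefore
\[
(y_2-\mu y_1)'=(a_{21}-\mu^2)y_1+a_{23}y_3>0
\]
near $-\infty$. Integrating from $-\infty$ gives $y_2>\mu y_1>0$, which again contradicts \eqref{signs}.

\smallskip
(ii) The solution $X$ is not periodic, so it is injective. By Proposition \ref{key} and (S1), its projections to the $(u,v)$-plane and to the $(v,v')$-plane are injective too. Taking limits of difference quotients gives $X'(t)\in\overline\cS$ for all $t$. Lemma \ref{cone}, applied to the variational equation, then gives $X'(t)\in\cS$. Hence $v'$ and $v''$ never vanish together.

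Let $t_1<t_2<\cdots$ be the critical points of $v$, if there are any. Put $t_0=-\infty$ and $\ell_k=v(t_k)$, so that $\ell_0=0$. We claim that $\ell_{k+1}$ lies strictly between $\ell_{k-1}$ and $\ell_k$. This is clear for $k=1$. Suppose that $\ell_k$ lies strictly between $\ell_{k-2}$ and $\ell_{k-1}$. The arcs over $(t_{k-2},t_{k-1}]$ and $[t_k,t_{k+1}]$ lie in the same half of the $(v,v')$-plane. They are graphs $|v'|=p(v)$ and $|v'|=\tilde p(v)$, with $\tilde p(\ell_k)=0<p(\ell_k)$. If the second arc reached the level $\ell_{k-1}$, where $p=0$, the two graphs would meet. This proves the claim, and (ii) follows.

\smallskip
(iii) Let $X^*$ be the equilibrium corresponding to $E^*$. If $X^*\notin\omega(X)$, then $\omega(X)$ is a periodic orbit by Proposition \ref{key} and Lemma \ref{planar}. Suppose then that $X(s_n)\to X^*$ with $s_n\to\infty$. We show that $y=X-X^*$ tends to zero. Note that $y(t)\in\cS$ for all $t$.

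By (H3), $P(0)>0$ in \eqref{char}. Also $\re\nu_2>0$, and $\re\nu_4\leq0$ because a source lies in the limit set of no other orbit. Hence either $\re\nu_3<0$, or $\nu_{3,4}=\pm i\theta$ with $\theta>0$.

In the first case, Lemma \ref{equil}(ii) and continuous dependence give $|y(t)|\geq2|y(t+T)|$ whenever $|y(t)|$ is small. Iterating from $t=s_n$ gives $y\to0$.

In the second case, $y(s_n+\cdot)/|y(s_n)|$ converges locally uniformly to a nonzero solution $z$ of $z'=Df(X^*)z$ with values in $\overline\cS$. If $z$ had an unstable component, $z/|z|$ would accumulate in the unstable subspace, contrary to Lemma \ref{equil}(ii). So $z$ is a harmonic oscillation of frequency $\theta$. It lies in $\cS$ by Lemma \ref{cone}, so (S1) shows that $z_4=z_3'$ does not vanish identically. For large $n$, the function $v$ therefore has two consecutive critical points in $[s_n,s_n+4\pi/\theta]$, and the critical values tend to $v^*$. By (ii), $v\to v^*$, and hence $v'\to0$. Thus $\pi\omega(X)=\{\pi X^*\}$. Proposition \ref{key} and (S1) give $\omega(X)=\{X^*\}$.
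\end{proof}

\section{Semi-wavefronts of the Rosenzweig--MacArthur model}

In the rest of the paper $F$ and $g=g(u)$ are given by \eqref{RM}. We write
\[
F=\varphi(u)\big(h(u)-v\big),\qquad h(u)=(1-u)(1+bu),
\]
so that $v^*=h(a)$. The two lemmas and the proposition below hold for all $b\geq0$ and $c\geq c^*$.

\begin{lemma}\label{pers}
Every bounded positive solution of \eqref{tw} with $(u,v)(-\infty)=(1,0)$ is a semi-wavefront.
\end{lemma}

\begin{proof}
If $u\geq1$ somewhere, there is a point where $u\geq1$ and $u'\geq0$. After that point $u$ is increasing and convex, hence unbounded. So $u<1$.

Observe that a positive function on $\R$ with $dw''-cw'<0$, $d>0$, must have $w'>0$. Otherwise it would become decreasing and concave.

Suppose $\inf u=0$, and let $t_n$ be the first time at which $u=1/n$. Since $u'/u$ is bounded, $u(t_n+\cdot)\to0$ locally uniformly. The limit of $v(t_n+\cdot)$ is a bounded solution of $d_2v''-cv'+g(0)v=0$ on $\R$. It is zero because $g(0)<0$. Thus $nu(t_n+\cdot)$ converges to a positive solution of $d_1w''-cw'+w=0$ with $w'(0)\leq0$, which is impossible.

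Suppose $\liminf_{+\infty}v=0$, and for large $n$ let $t_n$ be the first positive time at which $v=1/n$. Then $v(t_n+\cdot)\to0$ locally uniformly. The limit $\tilde u$ of $u(t_n+\cdot)$ satisfies $0<\inf\tilde u\leq\tilde u\leq1$ and
\begin{align}
d_1\tilde u''-c\tilde u'+\tilde u(1-\tilde u)=0.\label{kpp}
\end{align}
A limit of translates of $\tilde u$ attains the value $\inf\tilde u$ as its minimum, so $\tilde u\equiv1$. Then $nv(t_n+\cdot)$ converges to a positive solution of $d_2w''-cw'+g_0w=0$ with $w'(0)\leq0$, which is impossible.
\end{proof}

To construct waves, we consider $Z=(u,u',v,q)$ solving
\begin{align}
d_1u''=cu'-F(u,v),\qquad v'=qv,\qquad d_2q'=cq-d_2q^2-g(u),\label{shoot}
\end{align}
with the data
\begin{align}
Z(0)=(\alpha,\alpha-1,\eta,\theta),\qquad\eta>0,\quad(\alpha,\theta)\in\cR:=[0,1]\times[\lambda_0,\lambda_1].\label{data}
\end{align}
Here $\lambda_0$ is the negative root of $d_2\lambda^2-c\lambda+g(0)=0$. The solution exists as long as $(u,q)\in\cR$. We call it \emph{trapped} if $(u,q)\in\cR$ for all $t\geq0$. For fixed $\eta$, let $\cZ$ be the set of $(\alpha,\theta)$ giving trapped solutions. For the other data, let $\Pi(\alpha,\theta)$ be the first point of $\partial\cR$ reached by $(u,q)$.

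\begin{lemma}\label{waz}
The set $\cZ$ is nonempty and compact, and trapped solutions never touch $\partial\cR$. The map $\Pi:\cR\setminus\cZ\to\partial\cR$ is continuous and is the identity on $\partial\cR$.
\end{lemma}

\begin{proof}
We check that $(u,q)$ leaves $\cR$ immediately after its first contact with $\partial\cR$, even if this occurs at $t=0$. If $u=1$, then $u'\geq0$ and $d_1u''=cu'+\varphi(1)v>0$. If $u=0$, then $u'\leq0$, and equality would imply $u\equiv0$, which \eqref{data} excludes. If $0<u<1$, then $d_2q'=g(1)-g(u)>0$ at $q=\lambda_1$, and $d_2q'=g(0)-g(u)<0$ at $q=\lambda_0$.

By continuous dependence, $\cR\setminus\cZ$ is relatively open and the exit time is continuous on it. Finally, $\cZ\neq\emptyset$ because a rectangle does not retract onto its boundary.
\end{proof}

\begin{proposition}\label{limit}
Let $Z_n$ be trapped solutions with $\eta_n\to0$. Then there are $t_n\to\infty$ such that a subsequence of $Z_n(t_n+\cdot)$ converges locally uniformly to a semi-wavefront.
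\end{proposition}

\begin{proof}
We first show that the $v_n$ are uniformly bounded. Otherwise there are first times $s_n$ at which $v_n$ takes values $M_n\to\infty$. Since $q_n$ is bounded, $s_n\to\infty$ and $v_n(s_n+\cdot)\to\infty$ locally uniformly. Testing the prey equation against a smooth cut-off function bounds $\varphi(u_n)v_n$ locally in $L^1$. Hence $u_n(s_n+\cdot)\to0$ in $L^1_{loc}$. The limit $q$ of $q_n(s_n+\cdot)$ satisfies
\[
d_2q'=cq-d_2q^2-g(0),\qquad q(0)\geq0,\qquad q\leq\lambda_1.
\]
This is impossible, because the right-hand side is at least $-g(0)>0$ on $[0,\lambda_1]$. So the $Z_n$ are uniformly bounded on $[0,\infty)$.

A solution of \eqref{kpp} that stays in $[0,1]$ on a right half-line is nondecreasing there, since otherwise it becomes decreasing and concave. As $v_n\to0$ locally uniformly, every limit of $u_n$ is such a solution, with $\tilde u'(0)=\tilde u(0)-1$. Thus $u_n\to1$ locally uniformly on $[0,\infty)$.

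Fix a small $\rho>0$, and let $t_n$ be the first time at which $\max\{1-u_n,v_n\}=\rho$. This time is finite for large $n$. Indeed, otherwise $g(u_n)\geq g_0/2$ on $[0,\infty)$. Then $q_n\geq g_0/(4c)$ throughout, since below this level $d_2q_n'\leq-g_0/4$, and $v_n$ would be unbounded. By the preceding paragraph, $t_n\to\infty$.

The limit of $Z_n(t_n+\cdot)$ is a bounded entire solution with $0\leq u\leq1$ and $v\geq0$. It satisfies $\max\{1-u,v\}\leq\rho$ for $t\leq0$, with equality at $0$, and so $|u'|+|v'|\leq C\rho$ for $t\leq0$. For small $\rho$, hyperbolicity gives $(u,v)(-\infty)=(1,0)$. If $v\equiv0$, then $u$ is nondecreasing, so $u\equiv1$, contrary to the normalization. Hence $v>0$. Also $u>0$, since a double zero would force $u\equiv0$. Lemma \ref{pers} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Hypotheses (H1) and (H3) are immediate. If $b\leq1$, then $h$ is nonincreasing, and (H2)(a) holds with $\psi=\varphi$. If $c\geq2\sqrt{d_1}$, then (H2)(b) holds because $F_u=1-2u-\varphi'(u)v\leq1$. Existence follows from Lemma \ref{waz} and Proposition \ref{limit}. Uniqueness follows from Lemma \ref{pers} and Theorem \ref{T1}.

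\smallskip
(ii) Let $X$ be the semi-wavefront and $Y$ a wave train of the same speed, in the variables of \eqref{sys}. At a minimum of $v$ along $Y$ we have $g(u)\leq0$, so $u\leq a$. There $y=Y-X^*\in\cS$ has $y_4=0$, whence $y_1y_3>0$. Therefore $\min v<v^*$ along $Y$, and similarly $\max v>v^*$.

By Proposition \ref{key} and (S1), $\pi Y$ is a Jordan curve that misses $\pi X^*$. It meets the ray $\{x_3=\ln v^*,\ x_4>0\}$, and always crosses it in the same direction because $x_3'=x_4$. So it surrounds $\pi X^*$. The projections of different wave trains are disjoint, hence nested.

The curve $\pi X$ is unbounded and meets none of these Jordan curves, so it lies outside each of them. If a wave train exists, $X$ therefore cannot converge to $X^*$. By Theorem \ref{T1}(iii) it converges to a wave train, whose projection must surround all the others. If no wave train exists, the same theorem gives convergence to $E^*$.

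\smallskip
(iii) For a periodic solution, multiply the equations in \eqref{tw} by $g(u)/\varphi(u)$ and $1-v^*/v$, add them, and integrate over a period. This gives the classical identity
\[
d_1m\varphi(a)\int\frac{\varphi'(u)}{\varphi(u)^2}(u')^2+d_2v^*\int\frac{(v')^2}{v^2}=\int g(u)\big(h(u)-v^*\big).
\]
We have $h(u)-v^*=(a-u)(bu+ab-b+1)$. If $ab\geq b-1$, the right-hand side is nonpositive, so there is no wave train.

Finally, the polynomial \eqref{char} satisfies
\[
P(-\nu)=d_1d_2\nu^4+c(d_1+d_2)\nu^3+\big(c^2+\kappa d_2(d_1+d_2)\big)\nu^2+\kappa c(d_1+d_2)\nu+\beta.
\]
By the Routh--Hurwitz criterion, all roots of $P$ have positive real part exactly when \eqref{hopf} holds. In that case $X^*$ is a source, and the limit must be a wave train.
\end{proof}

\section{Two semi-wavefronts with the same speed}

Let $a$ and $b$ be as in Theorem \ref{T3}, and put $a_1=1-1/b-a$. Then
\begin{align}
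h(u)-v^*=b(u-a_1)(a-u),\qquad a/2\leq a_1<a,\qquad h'(a)<0.\label{bist}
\end{align}
Thus the prey equation is bistable when $v$ is frozen at $v^*$. For fixed $c>0$ and $m\to0$, we have $c^*\to0$ and $\lambda_0,\lambda_1=O(m)$. We first construct solutions along which the prey stays above $a$.

\begin{proposition}\label{mono}
Fix $c>0$. For small $m$ and every $\eta\in(0,v^*/2)$, there is a trapped solution with $u\geq a$ and $q\geq0$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $K=2/|h'(a)|$, $k=4Km/c$ and $\delta=v^*-v$. For $0<v<v^*$ consider the rectangle
\[
\cR_v=\big[a,\min\{1,a+K\delta\}\big]\times\big[0,\min\{\lambda_1,k\delta\}\big]\subset\cR.
\]
While $(u,q)\in\cR_v$ we have $\delta'\geq-kv^*\delta$, so $\delta$ stays positive. Moreover
\[
0\leq g(u)\leq mK\delta,\qquad|v'|+|v''|\leq Cm\delta,
\]
with $C$ independent of $m$. Take data \eqref{data} with $(\alpha,\theta)\in\cR_\eta$. We check that the first contact with $\partial\cR_v$ is followed by immediate exit. The sides $u=1$ and $q=\lambda_1$ were treated in Lemma \ref{waz}.

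If $u=a$, then $u'\leq0$ and $d_1u''=cu'-\varphi(a)\delta<0$. If $q=0$ and $u>a$, then $q'<0$. If $q=k\delta$, then $q\leq\lambda_1\leq c/(2d_2)$ gives $d_2q'\geq ck\delta/2-mK\delta>0$, and so $(q-k\delta)'>0$.

The remaining side is $w:=u-a-K\delta=0$. Concavity of $h$ gives $v^*=h(a)-h(1)\geq|h'(a)|(1-a)$, so $a+K(v^*-\eta)>1$. This side can therefore be reached only at a positive time, and then $w'\geq0$. Concavity also gives $h(u)\leq v^*-2\delta$ there. Hence, for small $m$,
\[
d_1w''-cw'=\varphi(u)\big(v-h(u)\big)+K(d_1v''-cv')\geq\big(\varphi(a)-Cm\big)\delta>0.
\]

Suppose that every solution exits. Mapping its exit point affinely from $\cR_v$ to $\cR_\eta$ would define a retraction of $\cR_\eta$ onto its boundary. So some solution never exits.
\end{proof}

The second wave comes from the bistable equation for the frozen predator.

\begin{lemma}\label{frozen}
There is $c_0>0$ such that, for each $c\in(0,c_0)$, there are small $\rho,\sigma>0$ with the following property. Let $|\bar v-v^*|\leq\sigma$, and let $u$ solve
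\begin{align}
d_1u''-cu'+F(u,\bar v)=0,\qquad|u-a|\leq\rho\ \hbox{ on }(-\infty,0].\label{fro}
\end{align}
Then either $u$ is a constant $\bar u$, with $h(\bar u)=\bar v$ and $|\bar u-a|<\rho$, or $u$ exceeds $1$ at some time without having vanished before. Moreover $h'<0$ on $[a-\rho,a+\rho]\subset(0,1)$.
\end{lemma}

\begin{proof}
For $\bar v=v^*$ the point $(a,0)$ is a saddle, by \eqref{bist}. Choose first $\rho$ and then $\sigma$ small. The solutions of \eqref{fro} are then the nearby saddle $(\bar u,0)$ and orbits on its unstable manifold. This manifold depends continuously on the parameters, and the required property of its two branches is open. So it suffices to treat $\bar v=v^*$.

Let $V(u)=\int_a^uF(s,v^*)\,ds$. This function decreases on $[0,a_1]$ and is nonpositive on $[a_1,\infty)$. By \eqref{bist},
\[
V(0)>-\frac b{1+ba_1}\int_0^as(s-a_1)(a-s)\,ds=\frac{ba^3(2a_1-a)}{12(1+ba_1)}\geq0.
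\]
Along either branch, $H=\frac{d_1}2(u')^2+V(u)$ satisfies $H(-\infty)=0$ and $H'=c(u')^2$. On the right branch $\frac{d_1}2(u')^2\geq H>0$, so $u$ increases beyond $1$.

For $c=0$, the left branch decreases to the zero of $V$ in $(0,a_1)$, where it turns with $u''>0$. For small $c>0$ it therefore has a first turning point $t_c$, with $u(t_c)=u_c\in(0,a_1)$. There $V(u_c)=H(t_c)>0$, so $V\leq V(u_c)$ on $[u_c,\infty)$. After $t_c$ we thus have $\frac{d_1}2(u')^2\geq c\int_{t_c}^t(u')^2$, and again $u$ increases beyond $1$.
\end{proof}

\begin{lemma}\label{nbhd}
Fix $c\in(0,c_0)$. There are $m_0>0$ and an open neighborhood $N$ of $Z^*=(a,0,v^*,0)$ such that, for $0<m<m_0$, a solution of \eqref{shoot} starting in $N$ cannot reach $u=0$ while $(u,q)$ remains in $\cR$.
\end{lemma}

\begin{proof}
Otherwise there are $m_n\to0$, solutions with $Z_n(0)\to Z^*$, and times $T_n$ such that
\[
0\leq u_n\leq1,\quad|q_n|\leq Cm_n\quad\hbox{on }[0,T_n],\qquad u_n(T_n)=0.
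\]
Let $\tau_n<T_n$ be the first time at which $|u_n-a|=\rho$ or $|v_n-v^*|=\sigma$. Since $Z^*$ is an equilibrium for every $m\geq0$, we have $\tau_n\to\infty$. The vectors $Z_n(\tau_n)$ are bounded. By continuous dependence, $Z_n(\tau_n+\cdot)$ converges to a solution of \eqref{shoot} with $m=0$, on compact subsets of its interval of existence. This solution has $q\equiv0$ and $v\equiv\bar v$, and $u$ satisfies \eqref{fro}.

If $u$ were nonconstant, Lemma \ref{frozen} would force $u_n$ to exceed $1$ before vanishing. So $u\equiv\bar u$. It follows that $T_n-\tau_n\to\infty$ and that $|v_n(\tau_n)-v^*|=\sigma$ for large $n$. The functions $q_n(\tau_n+\cdot)/m_n$ converge to a bounded solution on $[0,\infty)$ of
\[
d_2Q'=cQ+\varphi(a)-\varphi(\bar u).
\]
The only such solution is the constant $Q=(\varphi(\bar u)-\varphi(a))/c$.

If $\bar v=v^*+\sigma$, then $\bar u<a$, so $Q<0$. But $q_n(\tau_n)\geq0$ by the choice of $\tau_n$. If $\bar v=v^*-\sigma$, both signs are reversed. Either case is a contradiction.
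\end{proof}

\begin{proposition}\label{avoid}
Let $c$, $m$ and $N$ be as in Lemma \ref{nbhd}. For every $\eta>0$ there is a trapped solution that never enters $N$.
\end{proposition}

\begin{proof}
Let $U$ be the set of $(\alpha,\theta)\in\cR$ for which there is $t\geq0$ such that $Z(t)\in N$ and $(u,q)$ lies in the interior of $\cR$ on $[0,t]$. This set is open and does not meet $\partial\cR$. Suppose the assertion is false, so that $\cZ\subset U$.

By Lemma \ref{nbhd}, $\Pi$ omits the point $(0,0)\in\partial\cR$ on $U\setminus\cZ$. Let $\iota:\partial\cR\setminus\{(0,0)\}\to\R$ be a homeomorphism. Choose a continuous function $\chi$ with compact support in $U$ and equal to $1$ near $\cZ$. Define
\[
\widetilde\Pi=\begin{cases}
\iota^{-1}(0)&\hbox{on }\cZ,\\
\iota^{-1}\big((1-\chi)\,\iota\circ\Pi\big)&\hbox{on }U\setminus\cZ,\\
\Pi&\hbox{on }\cR\setminus U.
\end{cases}
\]
By Lemma \ref{waz}, $\widetilde\Pi$ is a continuous retraction of $\cR$ onto $\partial\cR$, which is impossible.
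\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $c\in(0,c_0)$. Take $m$ so small that $c\geq c^*$ and Propositions \ref{mono} and \ref{avoid} apply.

(i) Apply Proposition \ref{limit} to the solutions of Proposition \ref{mono}. This gives a semi-wavefront with $v$ nondecreasing. In every limit of its translates towards $+\infty$, the component $v$ is a positive constant. The two equations then give $u\equiv a$ and $v\equiv v^*$. So this semi-wavefront converges to $E^*$.

(ii) Apply Proposition \ref{limit} to the solutions of Proposition \ref{avoid}. Since $N$ is open, the resulting semi-wavefront never enters $N$. Convergence of $(u,v)$ to $E^*$ would imply $Z\to Z^*\in N$. So this semi-wavefront does not converge to $E^*$.
\end{proof}

\end{document}
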